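\documentclass[oneside]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[width=0.75\paperwidth]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\T}{\mathsf{T}}

\numberwithin{equation}{section}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{rem}[theo]{Remark}

\begin{document}

\title[A short proof of uniform-in-time propagation of chaos]
{A short proof of uniform-in-time entropic propagation of chaos for Kac's Landau system}
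\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the relative entropy estimates of Feng, Liu and Wang for Kac's particle approximation of the Landau equation with Maxwellian molecules in dimension three. The argument needs fewer assumptions and gives the optimal rate: the normalized relative entropy is of order $N^{-1}$, uniformly in time. The main observation is that the part of the entropy production which couples different particles is bounded above in terms of the response of the $N$-particle law to translations and dilations. Both commute with the dynamics, so Jensen's inequality reduces their estimate to the initial time.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The Landau equation with Maxwellian molecules}

Let $a(z)=|z|^2\Id-z\otimes z$ and $b(z)=\nabla\cdot a(z)=-2z$ for $z\in\R^3$. We study the equation
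\begin{equation}\label{eq:landau}
    \partial_t f=\nabla\cdot\big((a\ast f)\nabla f-(b\ast f)f\big),
\end{equation}
starting from a probability density $f_0$ with $\int vf_0=0$ and $\int|v|^2f_0=3$. By Villani \cite{V98}, it has a unique solution, which is smooth for $t>0$ and conserves mass, momentum and energy. Its covariance matrix is
\begin{equation*}
    S_t=\int_{\R^3}v\otimes v\,f_t\ud v=\Id+e^{-12t}(S_0-\Id).
\end{equation*}
Hence \eqref{eq:landau} is the linear equation
\begin{equation}\label{eq:linear}
    \partial_t f=\nabla\cdot\big(\bar A\nabla f+2vf\big),\qquad \bar A=a(v)+B_t,\qquad B_t=3\Id-S_t.
\end{equation}
We write $\gamma$ for the standard Gaussian density on $\R^3$.

\subsection{Kac's particle system}

For $N\geq2$ and $V=(v_1,\dots,v_N)\in\R^{3N}$, the law of Kac's system solves the master equation
\begin{equation}\label{eq:master}
    \partial_tF_N=\cL F_N=\frac1N\sum_{i<j}(\nabla_i-\nabla_j)\cdot\big(a(v_i-v_j)(\nabla_i-\nabla_j)F_N\big),\qquad F_N(0)=f_0^{\otimes N},
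\end{equation}
where $\nabla_i=\nabla_{v_i}$. By a solution we mean a weakly continuous family of probability measures satisfying \eqref{eq:master} in distributions. This covers entropy solutions, as well as the law of the conservative stochastic system of Carrapatoso \cite{C16}. The solution is unique by Lemma \ref{lem:rotation} below.

For densities $\rho,\nu$ we put $H(\rho|\nu)=\int\rho\log(\rho/\nu)$ and $I(\rho|\nu)=\int\rho|\nabla\log(\rho/\nu)|^2$. The normalized quantities of interest are
\begin{equation*}
    H_N(t)=\frac1NH\big(F_N(t)|f_t^{\otimes N}\big),\qquad I_N(t)=\frac1NI\big(F_N(t)|f_t^{\otimes N}\big).
\end{equation*}

\subsection{Main results}

Throughout the article, $f_0$ is a positive $C^2$ density, normalized as above, such that
\begin{equation}\label{eq:assumption}
    f_0(v)\leq L_0e^{-|v|^2/L_0},\qquad |\nabla^j\log f_0(v)|\leq L_j(1+|v|)^j,\quad j=1,2.
\end{equation}
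Unless stated otherwise, $c$ and $C$ are positive constants depending only on $L_0$ and $L_1$. The bound with $j=2$ serves only to justify integrations by parts.

\begin{theo}[Linear-in-time entropy bound]\label{the:finite}
    Under \eqref{eq:assumption}, $H_N(t)\leq Ct/N$ for all $N\geq2$ and $t\geq0$.
\end{theo}

\begin{theo}[Uniform-in-time entropy bound]\label{the:uniform}
    Under \eqref{eq:assumption}, $\sup_{t\geq0}H_N(t)\leq C/N$ for all $N\geq2$.
\end{theo}

\begin{cor}[Propagation of chaos]\label{cor:chaos}
    Assume \eqref{eq:assumption}. Let $\mu_N(t)$ be the empirical measure of a configuration with law $F_N(t)$, and let $\cW_1$ be the Wasserstein distance of order one. Then
    \begin{equation*}
        \sup_{t\geq0}\E\,\cW_1\big(\mu_N(t),f_t\big)\leq CN^{-1/3}.
    \end{equation*}
\end{cor}

\begin{rem}
    These statements contain the main results of Feng, Liu and Wang \cite[Theorems 1.1 and 1.4, Corollary 1.5]{FLW26}. Assuming \eqref{eq:assumption} for $j=1,2,3$, they prove $H_N(t)\leq M(1+t)^5N^{-1/2}$. Assuming also $f_0/\gamma\in L^2(\gamma)$, they prove $H_N(t)\leq C_\delta((1+t)^{-\delta}+N^{-1/2})$ for every $\delta>0$. From these they deduce the uniform rates $N^{-1/2+\varepsilon}$ for $H_N$ and $N^{-1/4+\varepsilon}$ for $\cW_1$.
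\end{rem}

\begin{rem}
    The order $N^{-1}$ is optimal. Put $\sigma_t^2=\int|v|^4f_t-9$ and $\xi_N=N^{-1/2}\sum_i(|v_i|^2-3)$. By conservation of energy and the central limit theorem, the law of $\xi_N$ tends to $\mathcal N(0,\sigma_0^2)$ under $F_N(t)$ and to $\mathcal N(0,\sigma_t^2)$ under $f_t^{\otimes N}$. Relative entropy is lower semicontinuous and decreases under maps, so $\liminf_NNH_N(t)>0$ whenever $\sigma_t\neq\sigma_0$. By Proposition \ref{prop:gradient}, $\sigma_t^2\to6$. Hence this happens for all large $t$ if $\int|v|^4f_0\neq15$.
\end{rem}

\subsection{Discussion of the method}

In \cite{FLW26} the entropy dissipation is discarded. What remains contains empirical averages of $\nabla\log f_t$, which are estimated through a dual backward equation and third-order Bernstein estimates. Large times are treated separately, with the HWI inequality, relaxation on the Boltzmann sphere, exponential moments and an $L^2$ decay theorem. None of these tools is used here.

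Instead we work with the $N$-particle score $s_i=\nabla_i\log F_N$. The entropy production of Kac's system is an elliptic dissipation corrected by the cross term
\begin{equation*}
    Q=\frac1{N^2}\sum_{i,j}s_i\cdot a(v_i-v_j)s_j.
\end{equation*}
Since $a$ is quadratic, $Q$ can be expanded. The contribution of the traceless part of $\frac1N\sum_iv_i\otimes s_i$ has a good sign. Each of the other terms contains $\frac1N\sum_is_i$ or $\frac1N\sum_iv_i\cdot s_i$, the derivatives of $\log F_N$ along translations and dilations. The dynamics is a random rotation of $\R^{3N}$ commuting with both, so these two averages fluctuate no more than they do at time zero. This gives
\begin{equation}\label{eq:key}
    \frac{\ud}{\ud t}H_N\leq-cI_N+\frac CN,
\end{equation}
from which both theorems follow. Apart from the facts recalled from \cite{V98}, the only results quoted in their proofs are textbook facts on logarithmic Sobolev inequalities and on sums of independent variables.

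\subsection{Related works}

The derivation of kinetic equations from conservative particle systems goes back to Kac \cite{K56}. For the present model, uniform-in-time Wasserstein estimates are due to Carrapatoso \cite{C16} and Fournier--Guillin \cite{FG17}. The relative entropy method of Jabin--Wang \cite{JW18} was applied to a Nanbu-type Landau system in \cite{CFGJW}, and to Kac's system in \cite{FLW26}, which is the closest work. For Coulomb interactions, Feng--Wang \cite{FW26} recently obtained the bound $CN^{-1}\exp(Ct\sqrt{\log N})$. They also exploit the dissipation, through a coercivity estimate on configurations with good empirical moments.

Several of our ingredients are known. The representation of $f_t$ as a Gaussian mixture is due to Delarue--Menozzi--Nualart \cite{DMN15}. Carrillo--Huang--Li \cite{CHL26} use such a representation to bound logarithmic derivatives on finite time intervals, and they also write Maxwellian collisions as random rotations. For related score bounds for Gaussian convolutions, see \cite{PW16}. The decomposition of the collision operator into squares of vector fields appears in \cite{V98,GS23}. Writing a score as a conditional expectation is the argument of Stam and Blachman \cite{B65}, and the decay of Fisher information for \eqref{eq:master} is known from \cite{C16,CG25}. Lemma \ref{lem:moments} is a special case of the moment estimates in \cite[Section 3]{FLW26}, and we reprove it. Obtaining uniformity in time from a logarithmic Sobolev inequality for the limit law follows Guillin--Le Bris--Monmarch\'e \cite{GLM}. Lemma \ref{lem:lsi} is a perturbation result in the spirit of Aida--Shigekawa \cite{AS94}, proved by standard devices. The new point is the treatment of $Q$ in Lemmas \ref{lem:entropy} and \ref{lem:score}.

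\subsection{Outline of the article}

Section \ref{sec:gradient} bounds $\nabla\log f_t$. Section \ref{sec:entropy} computes the evolution of the relative entropy, and Section \ref{sec:lln} estimates the fluctuations which appear there. Theorem \ref{the:finite} is proved in Section \ref{sec:finite}. Theorem \ref{the:uniform} and Corollary \ref{cor:chaos} are proved in Section \ref{sec:uniform}.

\section{The logarithmic gradient of the Landau solution}\label{sec:gradient}

We first note two consequences of \eqref{eq:assumption}. The ball $\{|v|\leq3\}$ has $f_0$-mass at least $2/3$, so $f_0\geq c$ at one of its points. Integrating the gradient bound from that point gives $f_0\geq ce^{-C|v|^2}$.

Next, for a unit vector $\xi$ we have $\xi\cdot B_0\xi=\int|\xi\times v|^2f_0$. This is at least $c$, because the tube $\{|\xi\times v|\leq r\}$ has mass at most $Cr^2$. As $B_t$ is a convex combination of $B_0$ and $2\Id$, there is $\eta=\eta(L_0)>0$ with
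\begin{equation}\label{eq:elliptic}
    \eta\Id\leq B_t\leq3\Id,\qquad |B_t-2\Id|\leq Ce^{-12t}.
\end{equation}
Here and below, matrices carry the Frobenius norm.

\begin{prop}[Logarithmic gradient estimate]\label{prop:gradient}
    Let $u_t=\log(f_t/\gamma)$. There is a constant $C_0=C_0(L_0,L_1)$ such that, with $\varepsilon_t=C_0e^{-2t}$,
    \begin{equation}\label{eq:gradient}
        |\nabla u_t(v)|\leq\varepsilon_t(1+|v|),\qquad -u_t(v)\leq\varepsilon_t(5+|v|^2),\qquad t\geq0.
    \end{equation}
    Moreover, $ce^{-C|v|^2}\leq f_t\leq Ce^{-c|v|^2}$ and $|\nabla^2f_t|\leq C'(1+|v|)^2f_t$, where $C'$ may also depend on $L_2$.
\end{prop}

\begin{proof}
    {\bf Step 1: A Mehler formula.} Let $(e_k)$ be the canonical basis of $\R^3$. Since $a(v)=\sum_k(e_k\times v)^{\otimes2}$ and $\sum_ke_k\times(e_k\times v)=-2v$, equation \eqref{eq:linear} is the forward equation of the Stratonovich equation
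    \begin{equation*}
        \ud X_t=\sqrt2\sum_{k=1}^3(e_k\times X_t)\circ\ud W_t^k-2X_t\ud t+\sqrt{2B_t}\ud W_t',\qquad X_0\sim f_0.
    \end{equation*}
    Here $W,W'$ are independent three-dimensional Brownian motions, and $\bE$ denotes expectation over the noise. Let $R_t\in SO(3)$ be the flow generated by the first term alone. Variation of constants gives
    \begin{equation*}
        X_t=e^{-2t}R_tX_0+R_t\int_0^te^{-2(t-\tau)}R_\tau^\T\sqrt{2B_\tau}\ud W_\tau'.
    \end{equation*}
    For $\varphi\in C_c^\infty$, the solution $\bE[\varphi(X_t)|X_\tau=v]$ of the backward equation therefore has bounded derivatives in $v$. Testing \eqref{eq:linear} against it shows that $f_t$ is the law of $X_t$.

    Fix $t>0$ and set $\alpha=e^{-2t}$, $\beta=\sqrt{1-\alpha^2}$. Given $W$, the second term of $X_t$ is a centered Gaussian vector independent of $X_0$. Its covariance is $\beta^2\Sigma$, where
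    \begin{equation*}
        \Sigma=\frac1{\beta^2}\int_0^t4e^{-4(t-\tau)}\,R_tR_\tau^\T\,\frac{B_\tau}2\,R_\tau R_t^\T\ud\tau.
    \end{equation*}
    The weight $4\beta^{-2}e^{-4(t-\tau)}$ has integral one, and $\int_0^t4e^{-8\tau}\ud\tau\leq\beta^2$. So \eqref{eq:elliptic} gives
    \begin{equation*}
        \tfrac\eta2\Id\leq\Sigma\leq\tfrac32\Id,\qquad|\Sigma-\Id|\leq C\alpha^2.
    \end{equation*}
    Let $\gamma_\Sigma$ be the centered Gaussian density with covariance $\Sigma$. The orthogonal change of variables $x=\alpha v-\beta y$, $z=\beta v+\alpha y$, for which $v=\alpha x+\beta z$, yields
    \begin{equation}\label{eq:mehler}
        f_t(v)=\bE\int_{\R^3}G(v,y)\ud y,\qquad G(v,y)=f_0(R_t^\T x)\,\gamma_\Sigma(z).
    \end{equation}

    {\bf Step 2: Pointwise bounds.} Since $|x|^2+|z|^2=|v|^2+|y|^2$, we have
    \begin{equation*}
        ce^{-C(|v|^2+|y|^2)}\leq G\leq Ce^{-c(|v|^2+|y|^2)}.
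    \end{equation*}
    This proves the Gaussian bounds on $f_t$. It also gives
    \begin{equation}\label{eq:posterior}
        \bE\int_{\R^3}(1+|v|+|y|)^jG\ud y\leq C(1+|v|)^jf_t(v),\qquad j=1,2.
    \end{equation}
    Indeed, the region $|y|\leq K|v|$ contributes at most $(1+(1+K)|v|)^jf_t(v)$. Its complement contributes at most $Ce^{-cK^2|v|^2}$, which is at most $Cf_t(v)$ for a large constant $K$. Now
    \begin{equation*}
        \nabla_v\log G+v=\alpha\big(R_t(\nabla\log f_0)(R_t^\T x)+x\big)+\beta(\Id-\Sigma^{-1})z.
    \end{equation*}
    Thus $|\nabla_vG+vG|\leq C\alpha(1+|v|+|y|)G$. Likewise $|\nabla_v^2G|\leq C'(1+|v|+|y|)^2G$. Differentiating \eqref{eq:mehler} and using \eqref{eq:posterior}, we obtain the bounds on $\nabla u_t$ and $\nabla^2f_t$.

    Finally, the gradient bound implies $|u_t(v)-u_t(0)|\leq\varepsilon_t(1+|v|^2)$. Hence $0\leq\int u_tf_t\leq u_t(0)+4\varepsilon_t$, and the second inequality in \eqref{eq:gradient} follows.
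\end{proof}

\section{Evolution of the relative entropy}\label{sec:entropy}

From now on, $\E$ denotes integration against $F_N(t)$. Brackets denote averages over the particles:
\begin{equation*}
    \av{\phi}=\frac1N\sum_{i=1}^N\phi_i,\qquad\|\phi\|^2=\av{|\phi|^2}.
\end{equation*}
For instance, $\av{v\cdot s}=\frac1N\sum_iv_i\cdot s_i$. We use the scores
\begin{equation*}
    s_i=\nabla_i\log F_N(t),\qquad p_i=\nabla\log f_t(v_i),\qquad g_i=s_i-p_i,
\end{equation*}
so that $I_N=\E\|g\|^2$. We also use the empirical quantities
\begin{equation*}
    m=\av v,\qquad S^N=\av{v\otimes v}-m\otimes m,\qquad B^N=(\tr S^N)\Id-S^N.
\end{equation*}
Since $a$ is quadratic, the empirical and limiting diffusion matrices are
\begin{equation}\label{eq:A}
    A_i=\frac1N\sum_ja(v_i-v_j)=a(v_i-m)+B^N,\qquad\bar A_i=a(v_i)+B_t.
\end{equation}

\subsection{Kac's system as a random rotation}

\begin{lem}[Rotation representation]\label{lem:rotation}
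    There is a continuous process $O_t$ of orthogonal $3N\times3N$ matrices, each fixing all vectors $(w,\dots,w)$ with $w\in\R^3$, such that the unique solution of \eqref{eq:master} is
    \begin{equation}\label{eq:rotation}
        F_N(t,V)=\bE\big[f_0^{\otimes N}(O_t^\T V)\big].
    \end{equation}
\end{lem}

\begin{proof}
    The fields $Z_{ijk}=\big(e_k\times(v_i-v_j)\big)\cdot(\nabla_i-\nabla_j)$ are divergence free, and
    \begin{equation}\label{eq:squares}
        \cL=\frac1N\sum_{i<j}\sum_{k=1}^3Z_{ijk}^2.
    \end{equation}
    We have $Z_{ijk}=(K_{ijk}V)\cdot\nabla$, where the matrix $K_{ijk}$ is antisymmetric and annihilates each $(w,\dots,w)$. With independent Brownian motions $W^{ijk}$, define $O_t$ by
    \begin{equation*}
        \ud O_t=\sqrt{2/N}\sum_{i<j}\sum_kK_{ijk}O_t\circ\ud W_t^{ijk},\qquad O_0=\Id.
    \end{equation*}
    Then $O_t$ has the stated properties and $O_tV$ has generator $\cL$, so \eqref{eq:rotation} is a solution. For $\varphi\in C_c^\infty$, the function $\bE\varphi(O_{t-\tau}V)$ solves the backward equation, is smooth and is supported in a fixed ball. Testing against it gives uniqueness.
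\end{proof}

In particular, the joint law of $m$ and $\av{|v|^2}$ does not depend on $t$. Also, for fixed $N$, formula \eqref{eq:rotation} shows that $F_N$ is a classical solution lying between two Gaussian functions, with $|\nabla^jF_N|\leq C_N(1+|V|)^jF_N$ for $j=1,2$. Together with Proposition \ref{prop:gradient}, this shows that $H_N$ is continuous on $[0,\infty)$ and justifies all the differentiations and integrations by parts below. In particular,
\begin{equation}\label{eq:ibp}
    \E[\phi\cdot s_j]=-\E[\nabla_j\cdot\phi]
\end{equation}
for every $C^1$ field $\phi:\R^{3N}\to\R^3$ which grows at most polynomially together with its derivative.

\subsection{The entropy inequality}

\begin{lem}[Entropy inequality]\label{lem:entropy}
    Let $r_i=(\bar A_i-A_i)p_i+2m+2a(v_i)\av s$. For $t>0$,
    \begin{equation}\label{eq:entropy}
        \frac{\ud}{\ud t}H_N\leq-\E\av{g\cdot Ag}+\E\av{g\cdot r}+\frac23\big(\E\av{v\cdot s}^2-9\big)+\frac{6+2\E\av{s\cdot a(v)p}}N.
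    \end{equation}
\end{lem}

\begin{proof}
    {\bf Step 1: Comparing the fluxes.} Put $U_i=\frac1N\sum_ja(v_i-v_j)s_j$. Equations \eqref{eq:master} and \eqref{eq:linear} read
    \begin{equation*}
        \partial_tF_N=\sum_i\nabla_i\cdot\big(F_N(A_is_i-U_i)\big),\qquad\partial_tf^{\otimes N}=\sum_i\nabla_i\cdot\big(f^{\otimes N}(\bar A_ip_i+2v_i)\big).
    \end{equation*}
    Differentiating $H_N$ and integrating by parts once, we get
    \begin{equation}\label{eq:flux}
    \begin{aligned}
        \frac{\ud}{\ud t}H_N&=-\E\av{g\cdot(As-U-\bar Ap-2v)}\\
        &=-\E\av{g\cdot Ag}+\E\av{g\cdot(\bar A-A)p}+\E\av{g\cdot(U+2v)}.
    \end{aligned}
    \end{equation}
    By \eqref{eq:ibp}, we have $\E\av{v\cdot s}=-3$, $\E[m\cdot\av s]=-3/N$, and
    \begin{equation*}
        \E[p_i\cdot a(v_i-v_j)s_j]=-2\E[p_i\cdot(v_i-v_j)],
    \end{equation*}
    where both sides vanish if $i=j$. Averaging the last identity gives
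    \begin{equation*}
        \E\av{p\cdot(U+2v)}=2\E[\av p\cdot m]=-\frac6N-2\E\av{g\cdot m}.
    \end{equation*}
    With $Q=\av{s\cdot U}$, it follows that
    \begin{equation}\label{eq:cross}
        \E\av{g\cdot(U+2v)}=\E Q-6+\frac6N+2\E\av{g\cdot m}.
    \end{equation}

    {\bf Step 2: The cross term.} Let $M=\av{v\otimes s}$. Inserting
    \begin{equation*}
        a(v_i-v_j)=a(v_i)+a(v_j)-2(v_i\cdot v_j)\Id+v_i\otimes v_j+v_j\otimes v_i
    \end{equation*}
    into $Q$, we find
    \begin{equation*}
        Q=2\av{a(v)s}\cdot\av s-2|M|^2+(\tr M)^2+\tr(M^2).
    \end{equation*}
    Every $3\times3$ matrix satisfies $\tr(M^2)\leq|M|^2$ and $|M|^2\geq\frac13(\tr M)^2$. Therefore
    \begin{equation}\label{eq:Q}
        Q\leq2\av{a(v)s}\cdot\av s+\frac23\av{v\cdot s}^2.
    \end{equation}
    Write $s=g+p$ inside $\av{a(v)s}$. Since $a(v_i)p_i$ depends only on $v_i$, \eqref{eq:ibp} gives $\E[a(v_i)p_i\cdot s_j]=0$ for $j\neq i$. Hence
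    \begin{equation*}
        \E\big[\av{a(v)s}\cdot\av s\big]=\E\big\langle g\cdot a(v)\av s\big\rangle+\frac1N\E\av{s\cdot a(v)p}.
    \end{equation*}
    Combining this with \eqref{eq:flux}, \eqref{eq:cross} and \eqref{eq:Q} proves \eqref{eq:entropy}.
\end{proof}

\section{Fluctuation estimates}\label{sec:lln}

At time zero we use the standard bound $\E|\av\xi|^q\leq C_qN^{-q/2}\E|\xi_1|^q$, valid for $q\geq2$ and i.i.d.\ centered variables $\xi_i$.

\begin{lem}[Averages of the score]\label{lem:score}
    For all $t\geq0$,
    \begin{equation*}
        \E\|s\|^4\leq C,\qquad\E|\av s|^4\leq\frac C{N^2},\qquad\E\av{v\cdot s}^2\leq9+\frac CN.
    \end{equation*}
\end{lem}

\begin{proof}
    Let $s^0=\nabla\log f_0^{\otimes N}$. Differentiating \eqref{eq:rotation} gives
    \begin{equation*}
        s(V)=\bE\bigg[\frac{f_0^{\otimes N}(O_t^\T V)}{F_N(t,V)}\;O_ts^0(O_t^\T V)\bigg],
    \end{equation*}
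    and the fraction has $\bE$-mean one. Each of the functions $\Phi(V,s)=\|s\|^4$, $|\av s|^4$, $\av{v\cdot s}^2$ is convex in $s$ and satisfies $\Phi(O_tV,O_ts)=\Phi(V,s)$. Jensen's inequality and the change of variables $V\mapsto O_tV$ thus give
    \begin{equation*}
        \int\Phi(V,s)F_N(t)\ud V\leq\int\Phi(V,s^0)f_0^{\otimes N}\ud V.
    \end{equation*}
    Under $f_0^{\otimes N}$ the pairs $(v_i,s_i^0)$ are i.i.d., and all their moments are bounded by \eqref{eq:assumption}. Moreover $s_i^0$ has mean $0$ and $v_i\cdot s_i^0$ has mean $-3$. The three bounds follow.
\end{proof}

\begin{lem}[Averages of the velocities]\label{lem:moments}
    For all $t\geq0$,
    \begin{equation*}
        \E\av{|v|^8}\leq C,\qquad\E|m|^4+\E|B^N-B_t|^4\leq\frac C{N^2}.
    \end{equation*}
\end{lem}

\begin{proof}
    The bound on $m$ holds at time zero, hence at all times. On functions of one velocity,
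    \begin{equation}\label{eq:onebody}
        \cL\phi(v_i)=A_i:\nabla^2\phi(v_i)-4(v_i-m)\cdot\nabla\phi(v_i).
    \end{equation}
    For $\phi=|v|^8$ we have
    \begin{equation*}
        a(v-w):\nabla^2\phi-4(v-w)\cdot\nabla\phi=16|v|^6(|w|^2-|v|^2)+48|v|^4|v\times w|^2\leq64|v|^6|w|^2-16|v|^8.
    \end{equation*}
    By Young's inequality, $\cL\av{|v|^8}\leq-8\av{|v|^8}+C\av{|v|^2}^4$. The expectation of the last term is constant in time and bounded, which proves the first estimate.

    It remains to show $\E|Y|^4\leq C/N^2$ for $Y=S^N-S_t$. This holds at time zero. It holds at all times for $\tr Y=\av{|v|^2}-|m|^2-3$, which is annihilated by every $Z_{ijk}$. By \eqref{eq:onebody} and $\av A=2B^N$,
    \begin{equation*}
        \cL S^N=4B^N-8S^N=4(\tr S^N)\Id-12S^N,
    \end{equation*}
    while $\partial_tS_t=4(\tr S_t)\Id-12S_t$. So each entry $y$ of the traceless part of $Y$ satisfies $(\partial_t+\cL)y=-12y$. Also $|Z_{ijk}y|\leq C|v_i-v_j|^2/N$. By \eqref{eq:squares},
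    \begin{equation*}
        (\partial_t+\cL)y^4=-48y^4+\frac{12y^2}N\sum_{i<j}\sum_k|Z_{ijk}y|^2\leq-48y^4+\frac CNy^2\av{|v|^4}\leq-y^4+\frac C{N^2}\av{|v|^8}.
    \end{equation*}
    Taking expectations and applying Gr\"onwall's lemma gives $\E y^4\leq C/N^2$.
\end{proof}

\section{Proof of Theorem \ref{the:finite}}\label{sec:finite}

We estimate the right-hand side of \eqref{eq:entropy}. Proposition \ref{prop:gradient} gives $|p_i|\leq C(1+|v_i|)$, and so
\begin{equation*}
    |\av{s\cdot a(v)p}|\leq C\big(1+\av{|v|^8}+\|s\|^2\big).
\end{equation*}
By Lemmas \ref{lem:score} and \ref{lem:moments}, the last two terms of \eqref{eq:entropy} are therefore at most $C/N$.

For the first two terms, set
\begin{equation*}
    \Delta=|m|+|B^N-B_t|+|\av s|,\qquad\Lambda=\big(1+\av{|v|^4}+\|s\|^2\big)^{1/2}.
\end{equation*}
The same lemmas give $\E\Delta^4\leq C/N^2$ and $\E\Lambda^4\leq C$. By \eqref{eq:A} and \eqref{eq:elliptic},
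\begin{equation*}
    A_i\geq B^N\geq(\eta-\Delta)\Id,\qquad|r_i|\leq C\Delta(1+|v_i|^2+|m|^2).
\end{equation*}
As $|m|^4\leq\av{|v|^4}$, we have $\|r\|\leq C\Delta\Lambda$. We also have $\|g\|\leq\|s\|+\|p\|\leq C\Lambda$. Hence, pointwise in $V$,
\begin{equation*}
    -\av{g\cdot Ag}+\av{g\cdot r}\leq-\eta\|g\|^2+C\Delta\Lambda\|g\|\leq-\frac\eta2\|g\|^2+C\Delta^2\Lambda^2.
\end{equation*}
The Cauchy--Schwarz inequality gives $\E[\Delta^2\Lambda^2]\leq C/N$. This proves \eqref{eq:key} with $c=\eta/2$. Since $H_N(0)=0$ and $I_N\geq0$, Theorem \ref{the:finite} follows by integration in time. \qed

\section{Uniform-in-time estimates}\label{sec:uniform}

For a probability density $f$, write $\Ent_f(\phi^2)=\int\phi^2\log(\phi^2/\int\phi^2f)f$ and $\Var_f(\phi)=\int(\phi-\int\phi f)^2f$. We use three classical facts from \cite[Chapter 5]{BGL14}.
\begin{itemize}
    \item Gross's inequality: $H(\rho|\gamma)\leq\frac12I(\rho|\gamma)$.
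    \item Tensorization: if $H(\cdot|f)\leq KI(\cdot|f)$, then $H(\cdot|f^{\otimes N})\leq KI(\cdot|f^{\otimes N})$.
    \item Rothaus's lemma: $\Ent_f(\phi^2)\leq\Ent_f\big((\phi-\int\phi f)^2\big)+2\Var_f(\phi)$.
\end{itemize}

\begin{rem}
    The uniform estimates of \cite{FLW26} follow at once from Gross's inequality. Indeed, with $u_i=u_t(v_i)$, its tensorized form and \eqref{eq:gradient} give
    \begin{equation*}
        H_N\leq\tfrac12\E\|g+\nabla u\|^2-\E\av u\leq I_N+Ce^{-2t}.
    \end{equation*}
    By \eqref{eq:key}, $H_N(t)\leq C(e^{-ct}+N^{-1})$. Together with Theorem \ref{the:finite}, this gives $\sup_tH_N\leq CN^{-1}\log N$. The next lemma is needed only to remove the logarithm.
\end{rem}

\begin{lem}[Logarithmic Sobolev inequality]\label{lem:lsi}
    If $\varepsilon_t\leq1/30$, then $H(\cdot|f_t)\leq64I(\cdot|f_t)$.
\end{lem}

\begin{proof}
    Write $f=f_t$, $u=u_t$ and $\varepsilon=\varepsilon_t$. By truncation, it suffices to treat probability densities $\rho=\phi^2f$ with $\phi$ bounded and Lipschitz. Let $J=I(\rho|\gamma)<\infty$. Expanding the square gives $J=\int|\nabla\log\rho|^2\rho-6+\int|v|^2\rho$, so $\int|v|^2\rho\leq J+6$. By \eqref{eq:gradient},
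    \begin{equation*}
        J\leq2I(\rho|f)+2\int|\nabla u|^2\rho\leq2I(\rho|f)+4\varepsilon^2(J+7),
    \end{equation*}
    and therefore $J\leq4I(\rho|f)+56\varepsilon^2$. Gross's inequality and \eqref{eq:gradient} then give
    \begin{equation*}
        H(\rho|f)=H(\rho|\gamma)-\int u\rho\leq\frac J2+\varepsilon(J+11)\leq4I(\rho|f)+\frac12.
    \end{equation*}
    By homogeneity, every bounded Lipschitz $\phi$ satisfies
    \begin{equation}\label{eq:defective}
        \Ent_f(\phi^2)\leq16\int|\nabla\phi|^2f+\frac12\int\phi^2f.
    \end{equation}

    Let $\kappa$ be a median of $\phi$ under $f$. Each of the functions $\psi=(\phi-\kappa)_\pm$ vanishes outside a set of $f$-mass at most $1/2$, so $\Ent_f(\psi^2)\geq\log2\int\psi^2f$ by Jensen's inequality. Apply \eqref{eq:defective} to both functions and add. Since $\log2-\frac12>\frac16$, we obtain
    \begin{equation*}
        \Var_f(\phi)\leq\int(\phi-\kappa)^2f\leq96\int|\nabla\phi|^2f.
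    \end{equation*}
    Rothaus's lemma and \eqref{eq:defective} now give
    \begin{equation*}
        \Ent_f(\phi^2)\leq16\int|\nabla\phi|^2f+\frac52\Var_f(\phi)\leq256\int|\nabla\phi|^2f.
    \end{equation*}
    This is the claim, because $I(\phi^2f|f)=4\int|\nabla\phi|^2f$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{the:uniform}]
    Choose $t_0=t_0(L_0,L_1)$ with $\varepsilon_{t_0}\leq1/30$. On $[0,t_0]$, Theorem \ref{the:finite} gives $H_N\leq C/N$. For $t\geq t_0$, Lemma \ref{lem:lsi} and tensorization give $H_N\leq64I_N$. Then \eqref{eq:key} becomes
    \begin{equation*}
        \frac{\ud}{\ud t}H_N\leq-cH_N+\frac CN,
    \end{equation*}
    and Gr\"onwall's lemma concludes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:chaos}]
    By Proposition \ref{prop:gradient}, $\int e^{c|v|^2}f_t\leq C$ uniformly in $t$. Such a bound implies the transport inequality $\cW_1(\cdot,f_t)^2\leq CH(\cdot|f_t)$. This inequality tensorizes, with constant $CN$, for the distance $\sum_i|v_i-v_i'|$ on $\R^{3N}$; see \cite{DGW04} for both facts. Hence there is a coupling of $V\sim F_N(t)$ and $V'\sim f_t^{\otimes N}$ with
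    \begin{equation*}
        \E\av{|v-v'|}\leq C\sqrt{H_N(t)}\leq CN^{-1/2}.
    \end{equation*}
    The left-hand side bounds the mean $\cW_1$ distance between the two empirical measures. By \cite[Theorem 1]{FG15}, the empirical measure of $N$ independent samples from a law on $\R^3$ with second moment $3$ is at mean $\cW_1$ distance at most $CN^{-1/3}$ from that law. The triangle inequality completes the proof.
\end{proof}

\end{document}
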